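\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\size}{size}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\cL}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\title{The size of two-dimensional primes in ramified regular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size of an ideal $I$ in a Noetherian ring $R$ measures the growth of the number of cyclic $R/I$-modules needed to filter $R/I^\ell$. It is conjectured that a prime of a regular local ring has size equal to its height, and the first open case is that of height two in dimension four. We prove the conjecture for all primes $P$ with $\dim R/P\le 2$ in an excellent regular local ring with finite residue field, however ramified. In particular, it holds for all regular rings of finite type over $\Z$ of dimension at most four.
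\end{abstract}

\maketitle

\section{Introduction}

Quasilength was introduced by Hochster and Huneke \cite{HH} in order to measure local cohomology modules. If $I$ is an ideal of a Noetherian ring $R$, and $M$ is a finitely generated module killed by a power of $I$, the quasilength $\cL_I(M)$ is the least length of a filtration of $M$ whose factors are cyclic $R/I$-modules. For a maximal ideal this is the ordinary length. For other ideals it is not additive, and it is hard to compute.

Jiang \cite{J} defined the \emph{size} of $I$ to be the exponent of growth of $\cL_I(R/I^\ell)$. The size of a maximal ideal is its height, by the theory of the Hilbert--Samuel polynomial. In general the size is at least the height, and at most the number of equations needed to define $V(I)$ as a set.

Our subject is the conjecture that \emph{a prime ideal of a regular local ring has size equal to its height} \cite[Conjecture 4.2]{SQ}. That paper singles out a prime of height two in a ring of dimension four as the first open case. It also asks whether the conjecture holds for regular rings that are not local.

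We approach the problem through finite covers. Size does not change under a finite surjective base change, and the size of a union is at most the largest size of its members. So it is enough to find a finite cover of $\Spec R$ on which $V(P)$ becomes a union of set-theoretic complete intersections. For a power series ring over a field, one gets such a cover by translating $V(P)$ in the transversal directions.

The difficulty lies with ramified rings $W[\![x_1,\ldots,x_n]\!]/(p-g(x))$, where $W$ is a ring of Witt vectors. A translation destroys the relation $p=g(x)$, and we cannot compensate by changing the value of $p$. Our technical result, Theorem~\ref{cover}, says that the cover nevertheless exists when $\dim R/P\le 2$ and the residue field is finite. We replace $R/P$ by a finite extension that is very close to a fixed normal surface of characteristic $p$, using a $p$-adic form of Belyi's algorithm and the tilting equivalence. This extension belongs to a family in which the expression of $p$ in terms of the coordinates can be varied, and the variation absorbs the error made in translating.

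The main application is Theorem~\ref{main}. It shows that $\cL_P(R/P^\ell)$ has exactly the order of growth $\ell^{\operatorname{ht}P}$ whenever $R$ is an excellent regular ring with finite residue fields at its maximal ideals and $\dim R/P\le 2$. For these rings, local or not, this settles the first open case.

We do not prove the whole conjecture. In particular, we leave it open for ramified rings when $\dim R/P\ge 3$ or the residue field is infinite. Remark~\ref{limits} explains where our hypotheses are used.

\section{The language of quasilength and size}

In this section and the next, all rings are Noetherian. The \emph{big height} of a proper ideal is the largest height of one of its minimal primes.

\begin{definition}
An ideal $I$ of $R$ has \emph{growth at most $c$} if $\cL_I(R/I^\ell)=O(\ell^c)$ as $\ell\to\infty$. The infimum of such real numbers $c$ is $\size(I)$.
\end{definition}

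It is immediate from the definition that $\cL_I$ is subadditive on short exact sequences and does not increase on passing to a quotient. We collect some elementary consequences; compare \cite{HH,J,SQ}.

\begin{proposition}\label{basic}
Let $I$ and $J$ be ideals of $R$.
\begin{enumerate}
\item If $I$ has growth at most $c$, so does $IS$ for any $R$-algebra $S$.
\item If $I$ has growth at most $c$ and $\sqrt I=\sqrt J$, so does $J$.
\item An ideal generated by $c$ elements has growth at most $c$.
\item If $I$ and $J$ have growth at most $c$, so does $IJ$.
\item If $I$ has big height $c$, there is $a>0$ with $\cL_I(R/I^\ell)\ge a\ell^c$ for all $\ell\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), tensor a filtration with $S$ and take images. For (2), choose $r$ with $I^r\subset J$. Then $\cL_J(R/J^\ell)\le \cL_J(R/I)\,\cL_I(R/I^{r\ell})$. For (3), filter by the monomials in the generators.

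For (4), write $I=(f_1,\ldots,f_r)$ and $I_\ell=(f_1^\ell,\ldots,f_r^\ell)$. The module $R/I_\ell$ is a quotient of $R/I^{r\ell}$, and $I_\ell/I_\ell J^\ell$ is a quotient of $(R/J^\ell)^r$. Since $I_\ell J^\ell\subset(IJ)^\ell$, we obtain
\[
\cL_{IJ}(R/(IJ)^\ell)\le \cL_I(R/I^{r\ell})+r\,\cL_J(R/J^\ell).
\]
For (5), localize a filtration at a minimal prime $P$ of $I$ of height $c$. The length of $R_P/I^\ell R_P$ is at most $\cL_I(R/I^\ell)$ times the length of $R_P/IR_P$, and it grows like $\ell^c$.
\end{proof}

We need three partial converses to (1). The first is the d\'evissage used in Gruson's theorem on faithful modules (see \cite{V}).

\begin{proposition}\label{descent}
Let $I$ be an ideal of $R$.
\begin{enumerate}
\item Let $S$ be a finite $R$-algebra with $\Spec S\to\Spec R$ surjective. If $IS$ has growth at most $c$, so does $I$.
\item Let $a_1,\ldots,a_r$ generate the unit ideal. If each $IR_{a_i}$ has growth at most $c$, so does $I$.
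\item Let $R'$ be an \'etale $R$-algebra having a prime over $\p$. If $IR'$ has growth at most $c$, so does $IR_a$ for some $a\notin\p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathcal C$ be the class of finitely generated $R$-modules $M$ with $\cL_I(M/I^\ell M)=O(\ell^c)$. It is closed under quotients and extensions. It contains $S$, because every cyclic $S/IS$-module has $I$-quasilength at most $\cL_I(S/IS)$.

We show by descending induction that $R/\p\in\mathcal C$ for every prime $\p$. The module $S/\p S$ has positive rank over $R/\p$, so there is a nonzero $R$-linear map $S\to R/\p$. Its image is in $\mathcal C$, and its cokernel is filtered by modules $R/\q$ with $\q\supsetneq\p$. Hence $R/\p\in\mathcal C$. A prime filtration now gives $R\in\mathcal C$.

(2) Put $M=R/I^\ell$ and let $a$ be one of the $a_i$. A filtration of $M_a$ of length $L$ is given by generators $m_1,\ldots,m_L$ with $Im_j\subset\sum_{i<j}R_am_i$. Multiplying $m_1,m_2,\ldots$ in turn by powers of $a$, we may assume that $m_j\in M$ and $Im_j\subset\sum_{i<j}Rm_i$. These elements generate a submodule $N\subset M$ with $\cL_I(N)\le L$ and $N_a=M_a$. The $r$ submodules obtained in this way have sum $M$.

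(3) After localizing $R$ and $R'$, we may assume that $R'=(R[z]/(f))_h$ with $f$ monic, and that $\Spec R'\to\Spec R$ is surjective. Let $S$ be a finite free extension of $R$ over which $f=\prod(z-z_i)$. By surjectivity, the elements $h(z_i)$ generate the unit ideal of $S$. Each $S_{h(z_i)}$ is an $R'$-algebra. Thus $IS$ has growth at most $c$ by (2), and we conclude by (1).
\end{proof}

\section{Complete intersections on a finite cover}

\begin{definition}
An ideal $I$ of $R$ is \emph{$c$-covered} if there are a finite $R$-algebra $S$, with $\Spec S\to\Spec R$ surjective, and ideals $J_1,\ldots,J_r$ of $S$, each generated by $c$ elements, such that
\[
\sqrt{IS}=\sqrt{J_1\cdots J_r}.
\]
\end{definition}

This property depends only on $\sqrt I$ and is preserved by base change. It is also preserved by products of ideals, as one sees by taking the tensor product of two covers.

\begin{proposition}\label{spread}
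A $c$-covered ideal has growth at most $c$. Moreover, let $R$ be excellent and let $\widehat R$ be its completion at a maximal ideal $\m$. If $I\widehat R$ is $c$-covered, then $IR_a$ has growth at most $c$ for some $a\notin\m$.
\end{proposition}

\begin{proof}
The first assertion follows from Propositions~\ref{basic} and \ref{descent}(1). For the second, the cover, the ideals $J_i$ and the equality of radicals descend to a finitely generated $R$-subalgebra $B\subset\widehat R$, by \cite[8.8.2, 8.10.5]{EGA}. Artin approximation holds for excellent Henselian local rings \cite{Po}, so there is an $R$-algebra map from $B$ to the Henselization of $R_\m$. It factors through an \'etale $R$-algebra $R'$ with a prime over $\m$. Then $IR'$ is $c$-covered, and Proposition~\ref{descent}(3) applies.
\end{proof}

For a prime ideal it is enough to produce one complete intersection.

\begin{proposition}\label{criterion}
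Let $R$ be a complete regular local ring of dimension $n$, and $P$ a prime of height $c$. Suppose there are a finite local $R$-algebra $S$ with $\dim S\ge n$, and nonunits $y_1,\ldots,y_c\in S$, such that $PS\subset\sqrt{(y_1,\ldots,y_c)}$. Then $P$ is $c$-covered.
\end{proposition}

\begin{proof}
Dividing by a minimal prime, we may assume that $S$ is a domain containing $R$. We may then enlarge $S$ to the integral closure of $R$ in a finite normal extension of its fraction field. This is still finite over $R$. Going-down holds for $R\subset S$, and the group $G=\operatorname{Aut}(S/R)$ is transitive on the primes over $P$.

Put $J=(y_1,\ldots,y_c)S$. A minimal prime $\q$ of $J$ has height at most $c$. So $\q\cap R$ has height at most $c$, and since it contains $P$, it equals $P$. Every prime containing $PS$ contains a prime over $P$, hence contains $\sigma J$ for some $\sigma\in G$. Conversely $PS\subset\sqrt{\sigma J}$ for all $\sigma$. Thus $PS$ and $\prod_\sigma\sigma J$ have the same radical.
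\end{proof}

\begin{example}\label{field}
Let $R=k[\![x_1,\ldots,x_n]\!]$, with $k$ a field, and let $P$ be a prime of height $c=n-d$. Choose the variables so that $x_1,\ldots,x_d$ is a system of parameters modulo $P$. Make $S=(R/P)[\![y_1,\ldots,y_c]\!]$ into an $R$-algebra by
\[
x_i\mapsto x_i\quad(i\le d),\qquad x_{d+j}\mapsto x_{d+j}+y_j\quad(j\le c).
\]
Then $S$ is finite over $R$ and $PS\subset(y_1,\ldots,y_c)$. Hence $P$ is $c$-covered. Like Serre's reduction to the diagonal \cite{Se}, this argument is not available for a ramified ring. The next two sections provide a substitute.
\end{example}

\section{Covers of the $p$-adic disc}

Throughout this section and the next, $k$ is a finite field of characteristic $p$, and $W=W(k)$. The letter $q$ denotes a power of the cardinality of $k$. We put
\[
A=W[\![s]\!],\qquad \bar B=k[\![t,s]\!],\qquad B_q=W[\![t,s]\!]/(p-t^q).
\]
Thus $B_q$ is regular, and $B_q/(t^a)=\bar B/(t^a)$ for $a\le q$. We regard $B_q$ as an $A$-algebra by $s\mapsto s^q$.

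We first recall Newton's method, in the form due to Tougeron and Elkik \cite{El}. Let $O$ be a Noetherian ring, $F$ a column of polynomials in $O[Y_1,\ldots,Y_m]$, and $F'$ its Jacobian matrix. Let $H$ be the ideal of those $h\in O[Y]$ for which there is a matrix $\Theta$ of polynomials with
\begin{equation}\label{split}
F'\Theta F\equiv hF \pmod{(F)^2}.
\end{equation}
This says that multiplication by $h$ on $(F)/(F)^2$ factors through the conormal map. Hence $V(H)$ is the locus where $\Spec O[Y]/(F)$ is not smooth over $O$.

\begin{lemma}\label{newton}
Let $\Gamma$ be an $O$-algebra that is complete for a finitely generated ideal $\fb$, and let $a\in\Gamma^m$. Let $\delta$ be a nonzerodivisor in the ideal $H(a)$ generated by the values of $H$ at $a$. If $F(a)\equiv0$ modulo $\delta^2\fb$, then $F$ has a zero congruent to $a$ modulo $\delta\fb$.
\end{lemma}

\begin{proof}
Choose $h$ and $\Theta$ with coefficients in $\Gamma$, satisfying \eqref{split}, with $h(a)=\delta$. Suppose $F(a)=\delta^2w$, where $w$ has entries in $\fb^j$. Evaluating \eqref{split} and cancelling $\delta$ gives
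\[
\delta F'(a)\Theta(a)w\equiv\delta^2w\pmod{\delta^3\fb^{2j}}.
\]
By Taylor's formula, $a_1=a-\delta\Theta(a)w$ satisfies $F(a_1)\equiv0$ modulo $\delta^2\fb^{2j}$. Also $h(a_1)$ is a unit multiple of $\delta$. We may therefore repeat the step and pass to the limit.
\end{proof}

The next proposition adapts the two steps of Belyi's algorithm \cite{Be} to the open unit disc $\Delta=\{b\in\overline{\Q}_p:|b|<1\}$.

\begin{proposition}\label{belyi}
Let $D$ be a two-dimensional complete local domain of characteristic zero, which is a local $W$-algebra with finite residue field. There are a finite normal extension domain $D_0$ of $D$, and a finite injective $W$-algebra map $A\to D_0$, such that $D_0[1/p]$ is \'etale over $A[1/p]$.
\end{proposition}

\begin{proof}
We may assume $D$ normal. A system of parameters $p,s$ makes $D$ finite over $A$. By Weierstrass preparation, the geometric closed points of $\Spec A[1/p]$ are the points of $\Delta$. The cover is \'etale outside a finite set $\Sigma\subset\Delta$, which we may take to be nonempty and stable under $\operatorname{Gal}(\overline{\Q}_p/\Q_p)$.

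If $\varphi\in\Z_p[s]$ is a nonconstant distinguished polynomial, then $A$ is finite and free over $W[\![\varphi]\!]$. Replacing $s$ by $\varphi(s)$ replaces $\Sigma$ by
\[
\varphi(\Sigma)\cup\{\varphi(b): b\in\Delta,\ \varphi'(b)=0\}.
\]
Suppose that $\Sigma$ has $m>0$ points outside $\Q_p$. Let $\varphi$ be the monic polynomial having these points as its roots. Then $\varphi(\Sigma)\subset\Q_p$, and $\varphi$ has at most $m-1$ critical values. By induction we may assume that $\Sigma=\{b_1,\ldots,b_r\}\subset p\Z_p$.

Choose $a$ so that all the numbers $c_j=p^a/\prod_{i\ne j}(b_j-b_i)$ lie in $\Z_p$, and choose positive integers $n_j\equiv c_j$ modulo $p^{a+1}$. Lagrange interpolation gives
\[
\sum_j n_j\prod_{i\neq j}(s-b_i)\equiv p^a\pmod{p^{a+1}\Z_p[s]},
\]
so this polynomial has no zero in $\Delta$. Hence the critical points in $\Delta$ of $\varphi=\prod(s-b_j)^{n_j}$ are among the $b_j$. Using this $\varphi$ we reach $\Sigma=\{0\}$.

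Finally, let $N$ be a common multiple of the ramification indices over $0$, and let $D_0$ be the normalization of the domain $D[s^{1/N}]$. By Abhyankar's lemma, $D_0[1/p]$ is \'etale over $W[\![s^{1/N}]\!][1/p]$.
\end{proof}

To compare $D_0$ with a ring of characteristic $p$ we use two known theorems.
\begin{enumerate}
\item[(a)] If a ring $\Gamma$ is Henselian along a nonzerodivisor $\varpi$, with completion $\widehat\Gamma$, then base change is an equivalence between finite \'etale algebras over $\Gamma[1/\varpi]$ and over $\widehat\Gamma[1/\varpi]$ \cite[5.4.53]{GR}.
\item[(b)] A finite \'etale algebra $C$ over a perfectoid algebra is perfectoid, and $C\mapsto C^\flat$ is a degree-preserving equivalence onto the finite \'etale algebras over the tilt. The rings of power-bounded elements satisfy $C^\circ/p\cong C^{\flat\circ}/t$, where $t=(p,p^{1/p},\ldots)$ \cite[5.17, 7.9]{Sch}; see also \cite{KL}.
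\end{enumerate}

\begin{proposition}\label{tilt}
Let $A\to D_0$ be as in Proposition~\ref{belyi}. There is a finite free normal $\bar B$-algebra $E\neq 0$ with the following property. Fix $K\ge1$, and suppose that for each $q>K$ we are given a finite free $B_q$-algebra $E_q$ and an isomorphism of $\bar B/(t^{q-K})$-algebras
\[
E_q/t^{q-K}E_q\cong E/t^{q-K}E.
\]
Then for all large $q$ there is an $A$-algebra map $D_0\to E_q$ that carries the maximal ideal of $D_0$ into $(t,s)^{2K}E_q$.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $E$.} Choose compatible roots and put $A_q=A[p^{1/q},s^{1/q}]$. We identify $B_q$ with $A_q$ by $t\mapsto p^{1/q}$ and $s\mapsto s^{1/q}$. Let $A_\infty$ be the $p$-adic completion of $\bigcup A_q$, and $A_\infty^\flat$ the $t$-adic completion of the perfection of $\bar B$. Then $A_\infty/p\cong A^\flat_\infty/t$, with $p^{1/q}$ corresponding to $t^{1/q}$, and $A_\infty[1/p]$ is perfectoid with tilt $A_\infty^\flat[1/t]$.

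Being normal of dimension two, $D_0$ is free over $A$, say of rank $r$. Put $C=D_0\otimes_AA_\infty[1/p]$. By (a), (b) and the invariance of \'etale covers under perfection, $C^\flat$ comes from a finite \'etale $\bar B[1/t]$-algebra. Let $E$ be the integral closure of $\bar B$ in that algebra. It is normal, hence free over $\bar B$. Choose a basis $e_1,\ldots,e_r$. Its discriminant is a unit times $t^d$ for some $d$.

\emph{Step 2: properties of $E_q$.} Suppose $q-K\ge d+2$, and give $E_q$ a basis lifting that of $E$. Its discriminant is again a unit times $t^d$, so $E_q[1/t]$ is regular. At a height one prime containing $t$, the number of generators of the maximal ideal can be computed modulo $t^2$. It is therefore the same as for $E$, namely one. Since $E_q$ is Cohen--Macaulay, it is normal.

Consider the universal commutative algebra with a basis of $r$ elements, presented by its multiplication table over the Noetherian ring of structure constants. It is \'etale where its discriminant is invertible, so a power of the discriminant lies in its ideal $H$. Specializing, we find an integer $h$, independent of $q$, such that $t^h$ lies in the ideal $H$ of $E_q$ over $B_q$. From now on let $q-K>2h$. Lemma~\ref{newton} gives:
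\begin{enumerate}
\item[$(*)$] Let $\Gamma$ be a $t$-adically complete $B_q$-algebra without $t$-torsion. Every $B_q$-algebra map $E_q\to\Gamma/t^{q-K}\Gamma$ agrees modulo $t^{q-K-h}$ with a $B_q$-algebra map $E_q\to\Gamma$.
\end{enumerate}

\emph{Step 3: comparison over $A_\infty$.} The ring $C^{\flat\circ}$ is perfect, and $e\mapsto e^{1/q}$ is a $k$-algebra map $E\to C^{\flat\circ}$. It induces a $B_q$-algebra map
\[
E_q\longrightarrow C^{\flat\circ}/t^{1-K/q}\cong C^\circ/p^{1-K/q}.
\]
By $(*)$ we obtain a map $E_q\to C^\circ$. For large $q$, the images $c_i$ of the basis elements correspond to $e_i^{1/q}$ modulo $p^{1/p}$.

The elements $e_i^{1/q}$ form a basis of $C^\flat$ over $A^\flat_\infty[1/t]$, with discriminant a unit times $t^{d/q}$. The trace is bounded and commutes with Frobenius, so it preserves power-boundedness. Multiplication by $t^{1/q}$ carries every power-bounded element of $A_\infty^\flat[1/t]$ into the perfect ring $A_\infty^\flat$. Cramer's rule therefore gives $t^{(d+1)/q}C^{\flat\circ}\subset\sum A^\flat_\infty e_i^{1/q}$. It follows that
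\[
p^{(d+1)/q}C^\circ\subset\sum A_\infty c_i+p^{1/p}C^\circ .
\]
When $(d+1)/q<1/p$, successive approximation shows that the $c_i$ span $C$ over $A_\infty[1/p]$. The map $E_q\otimes_{A_q}A_\infty[1/p]\to C$ is then a surjection between free modules of rank $r$, hence an isomorphism. Fix one value $q_0$ for which this holds.

\emph{Step 4: return to a finite level.} We now have an $A$-algebra map $D_0\to E_{q_0}\otimes_{A_{q_0}}A_\infty[1/p]$. By (a), for all large $q$ it comes from a map
\[
D_0\longrightarrow E_{q_0}\otimes_{A_{q_0}}A_q[1/p].
\]
On the other hand, $(q_0-K)q/q_0\le q-K$, so the $(q/q_0)$-th power map of $E$ induces an $A_{q_0}$-algebra map $E_{q_0}\to E_q/p^{1-K/q_0}E_q$. Applying $(*)$ at level $q_0$, we get an $A_{q_0}$-algebra map $E_{q_0}\to E_q$. Together these give an $A$-algebra map $D_0\to E_q[1/p]$. Its image is integral over $A$, so it lies in the normal ring $E_q$.

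\emph{Step 5: the maximal ideal.} Let $x$ be in the maximal ideal of $D_0$. The nonleading coefficients of its characteristic polynomial over $A$ lie in $(p,s)$, and so map into $(t,s)^qB_q$. Extend the order valuation of $B_q$ to an algebraic closure of its fraction field. All conjugates of the image of $x$ then have value at least $q/r$. Hence $\operatorname{Tr}_{E_q/B_q}(xe)$ has order at least $q/r$ for every $e\in E_q$. By Cramer's rule, the coordinates of $x$ in the basis of $E_q$ have order at least $q/r-d$. For large $q$ this exceeds $2K$.
\end{proof}

\begin{remark}
Approximating a highly ramified ring by a ring of characteristic $p$ is an idea of Krasner and Deligne \cite{De}, and it underlies the field of norms of Fontaine and Wintenberger. Proposition~\ref{tilt} is a two-dimensional statement of the same kind. What matters for us is that $E$ and $K$ stay fixed while $q$ grows.
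\end{remark}

\section{Surfaces in a ramified regular local ring}

\begin{theorem}\label{cover}
Let $(R,\m,k)$ be a complete regular local ring with finite residue field, and let $P$ be a prime of height $c$ with $\dim R/P\le2$. Then $P$ is $c$-covered.
\end{theorem}

\begin{proof}
By Example~\ref{field} we may assume that $R$ has characteristic zero. If $PR[\![x]\!]$ is $c$-covered, then so is $P$, by the base change $x\mapsto0$. So we may also assume that $\dim R/P=2$. Proposition~\ref{deep} below maps $R/P$ to a member of a suitable family of surfaces. From this family, Proposition~\ref{move} constructs an algebra $S$ satisfying the hypotheses of Proposition~\ref{criterion}.
\end{proof}

It remains to prove these two propositions. We begin by constructing the family. For $K\ge1$ put
\[
\Lambda_K=W[\![t,s,u,v]\!]/(p-ut^K-vs^K),\qquad \n=(t,s)\Lambda_K .
\]
This is a regular local ring with regular parameters $t,s,u,v$. We have $\Lambda_K/(u,v)=\bar B$, and $\Lambda_K/(u-t^{q-K},v)=B_q$ for $q>K$.

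\begin{proposition}\label{lift}
Let $E$ be a finite free normal $\bar B$-algebra. For some $K\ge 1$ there is a finite free $\Lambda_K$-algebra $\widetilde E$ with $\widetilde E/(u,v)\widetilde E\cong E$.
\end{proposition}

\begin{proof}
Let $r$ be the rank of $E$. Let $F$ be the system of equations over $\Z$ for the structure constants of a commutative, associative, unital algebra with a basis of $r$ elements. The scheme $F=0$ is smooth over $\Z$ at every point whose algebra is a local complete intersection. Indeed, such an algebra lifts along any surjection of Artinian local base rings, by lifting its local equations and its basis.

A basis of $E$ gives a zero $a$ of $F$ in $\bar B$. Over the punctured spectrum of $\bar B$ the ring $E$ is regular, so its fibers there are local complete intersections. Hence $(t,s)^N\subset H(a)$ for some $N\ge1$. Put $K=2N+1$ and $\Lambda=\Lambda_K$.

Lift $a$ to a vector $\tilde a$ over $W[\![t,s]\!]$, and regard it as a vector over $\Lambda$. Then $F(\tilde a)\equiv0$ modulo $p$. If $b\equiv\tilde a$ modulo $\n^{N+1}$, then
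\[
\n^N\subset H(\tilde a)+p\Lambda\subset H(b)+\n^{N+1},
\]
and so $\n^N\subset H(b)$ by Nakayama's lemma.

In $\Lambda/(s^K)$ we have $p=t^{2N}\cdot ut$. Apply Lemma~\ref{newton} in this ring, with $\delta=t^N$ and $\fb=(ut)$. We obtain a vector $b$ over $\Lambda$ with
\[
b\equiv\tilde a\pmod{ut^{N+1}},\qquad F(b)\equiv0\pmod{s^K}.
\]
The entries of $F(b)$ also lie in $(p,u)\subset(u,v)$, hence in $(s^K)\cap(u,v)=s^K(u,v)$. Apply the lemma again, now in $\Lambda$, with $\delta=s^N$ and $\fb=s(u,v)$. This gives a zero of $F$ that reduces to $a$ modulo $(u,v)$, and it defines $\widetilde E$.
\end{proof}

\begin{proposition}\label{deep}
Let $R$ and $P$ be as in Theorem~\ref{cover}, with $\dim R/P=2$. There are $K\ge1$, a finite free local $\Lambda_K$-algebra $\widetilde E$, an element $u_0\in t^KW[t]$, and a finite $W$-algebra map
\[
R/P\longrightarrow D=\widetilde E/(u-u_0,v)\widetilde E
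\]
that carries $\m$ into $\n^{2K}D$.
\end{proposition}

\begin{proof}
Suppose first that $p\in P$. Let $E$ be the normalization of $R/P$, made finite and free over $\bar B$ by a system of parameters. Take $K$ and $\widetilde E$ from Proposition~\ref{lift}, and put $u_0=0$, so that $D=E$. For large $q$, the $q$-th power map $R/P\to E$ has the required properties.

Suppose now that $p\notin P$. Apply Proposition~\ref{belyi} to $R/P$ to obtain $D_0$, then Proposition~\ref{tilt} to obtain $E$, and then Proposition~\ref{lift} to obtain $K$ and $\widetilde E$. The algebras
\[
E_q=\widetilde E/(u-t^{q-K},v)\widetilde E
\]
satisfy the hypothesis of Proposition~\ref{tilt}. So for some $q\ge2K$ there is an $A$-algebra map $D_0\to E_q$ that carries $\m$ into $\n^{2K}E_q$. It is finite, because $E_q$ is finite over $A$. Put $u_0=t^{q-K}$, and replace $\widetilde E$ by one of its local factors.
\end{proof}

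We come to the key construction, which replaces the translation of Example~\ref{field}.

\begin{proposition}\label{move}
Let $R$ and $P$ be as in Proposition~\ref{deep}, with $R$ of characteristic zero and dimension $n$. There are a finite local $R$-algebra $S$ with $\dim S\ge n$, and nonunits $y_1,\ldots,y_{n-2}\in S$, such that $PS\subset\sqrt{(y_1,\ldots,y_{n-2})}$.
\end{proposition}

\begin{proof}
Write $R=W[\![x_1,\ldots,x_n]\!]/(p-g)$, where $g(0)=0$ and $g\not\equiv0$ modulo $p$. After a change of variables we may assume that $g(x_1,0,\ldots,0)\not\equiv0$ modulo $p$. Take $K$, $\widetilde E$, $u_0$ and $D$ from Proposition~\ref{deep}, and put $u'=u-u_0$.

\emph{Step 1: the equation of $R$ on the family.} Choose $\xi_i\in\n^{2K}\widetilde E$ lifting the image of $x_i$ in $D$. Then
\[
p-g(\xi)=u't^K+vs^K+\eta,\qquad \eta=u_0t^K-g(\xi)\in\n^{2K}\widetilde E.
\]
The left side vanishes in $D$, so $\eta\in(u',v)\widetilde E$. Now $t,s,u',v$ are regular parameters of $\Lambda_K$, and $\widetilde E$ is free. Therefore
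\[
\eta\in(u',v)\,\n^{2K}\widetilde E\subset(u',v)\,\n\,(t^K,s^K)\widetilde E .
\]
So there are $\alpha\equiv u'$ and $\beta\equiv v$ modulo $\n(u',v)\widetilde E$ with
\begin{equation}\label{ab}
p-g(\xi)=t^K\alpha+s^K\beta .
\end{equation}
By Nakayama's lemma, $\widetilde E/(\alpha,\beta)=D$.

\emph{Step 2: the directions of translation.} Let $Q=\widetilde E[\![z_1,\ldots,z_{n-1}]\!]$, a complete local ring of dimension $n+3$. Put $z_n=0$, and write $(z)$ for the ideal generated by the $z_i$. Let $g_1$ be obtained from $g(z)$ by deleting the terms $az_1^j$ with $a\in pW$. Then $g(z)-g_1\in p\,(z)$. Modulo $z_2,\ldots,z_{n-1}$, the series $g_1$ is a unit times a positive power of $z_1$. Consequently
\begin{equation}\label{rad}
(z)\subset\sqrt{(g_1,z_2,\ldots,z_{n-1})}.
\end{equation}
For the same reason $Q/(p,g_1)$ is finite over $(\widetilde E/p\widetilde E)[\![z_2,\ldots,z_{n-1}]\!]$, so its dimension is at most $n+1$.

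\emph{Step 3: general position.} Put $\fa=\n^{2K}(z)$, and call a prime of $Q$ \emph{relevant} if it does not contain $\fa$. Given finitely many relevant primes, there is an element of $\fa$ outside all of them, and its powers are pairwise distinct modulo each of them. Using such powers, choose $\theta_1,\ldots,\theta_n\in\fa$ in turn so that
\[
X_i=\xi_i+z_i+\theta_i
\]
lies in no relevant minimal prime of $(p,g_1,X_1,\ldots,X_{i-1})$. A prime contained in a relevant prime is relevant. By induction, every relevant prime containing $(p,g_1,X_1,\ldots,X_i)$ has dimension at most $n+1-i$. The maximal ideal is not relevant, so the relevant primes containing $(p,g_1,X_1,\ldots,X_n)$ are minimal over this ideal. They form a finite set $\Pi$.

\emph{Step 4: correcting the equation.} We have
\[
g(X)-g(\xi+z)\in\fa,\qquad g(\xi+z)-g(\xi)-g(z)\in(\xi)(z)\subset\fa .
\]
Both $\fa$ and $p\,(z)$ are contained in $(t^K,s^K)(z)$. Combining this with \eqref{ab}, we find $\alpha_1\equiv\alpha$ and $\beta_1\equiv\beta$ modulo $(z)$ such that
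\begin{equation}\label{key}
p-g(X)=t^K\alpha_1+s^K\beta_1-g_1 .
\end{equation}
For any $\lambda\in\fa$, the pair $(\alpha_1+s^K\lambda,\ \beta_1-t^K\lambda)$ has the same properties. No prime of $\Pi$ contains both $t$ and $s$. Choosing $\lambda$ among the powers of one element, as in Step 3, we may therefore assume that no prime of $\Pi$ contains both $\alpha_1$ and $\beta_1$.

\emph{Step 5: the cover.} Put
\[
S=Q/(g_1,\alpha_1,\beta_1).
\]
This is a complete local ring of dimension at least $n$. By \eqref{key}, the assignment $x_i\mapsto X_i$ makes it an $R$-algebra. Moreover $S/(z)S=\widetilde E/(\alpha,\beta)=D$, with the $R$-algebra structure of Proposition~\ref{deep}. Hence $PS\subset(z)S$. By \eqref{rad}, we may take $y_i=z_{i+1}$.

It remains to see that $S$ is finite over $R$. Let $\q$ be a prime of $Q$ containing $g_1,\alpha_1,\beta_1$ and all the $X_i$. By \eqref{key} it contains $p$. It is not in $\Pi$, so it is not relevant, and it contains $\n$ or $(z)$. If it contains $\n$, it contains $z_i=X_i-\xi_i-\theta_i$ for all $i$. In either case $\q$ comes from a prime of $D/\m D$. This ring is Artinian, so $\q$ is maximal. Thus $S/\m S$ is an Artinian local ring with finite residue field, and $S$ is finite over the complete ring $R$.
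\end{proof}

\section{Applications}

\begin{theorem}[Main Theorem]\label{main}
Let $R$ be an excellent regular ring whose residue fields at maximal ideals are finite. Let $I$ be a proper ideal of big height $c$. Assume that each minimal prime $P$ of $I$ has height at most one or satisfies $\dim R/P\le2$. Then there are positive constants $a,b$ such that
\[
a\ell^c\le\cL_I(R/I^\ell)\le b\ell^c\qquad\text{for all }\ell\ge1 .
\]
In particular, $\size(I)=c$.
\end{theorem}

\begin{proof}
The lower bound is Proposition~\ref{basic}(5). Let $\m$ be a maximal ideal containing $I$, and let $\widehat R$ be the completion at $\m$. By flatness, a minimal prime of $I\widehat R$ lies over a minimal prime of $I$ and has the same height. It is therefore principal, or has dimension at most two. In the second case Theorem~\ref{cover} applies. So in both cases it is $c$-covered. Taking the product of these primes, we see that $I\widehat R$ is $c$-covered.

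By Proposition~\ref{spread}, the ideal $I$ has growth at most $c$ on a neighborhood of $\m$. The same is trivially true near a maximal ideal that does not contain $I$. Proposition~\ref{descent}(2) now gives the upper bound.
\end{proof}

\begin{corollary}\label{four}
Let $R$ be an excellent regular local ring of dimension at most four with finite residue field, or a regular ring of finite type over $\Z$ of dimension at most four. In $R$, and in every localization of $R$, each prime ideal has size equal to its height.
\end{corollary}

\begin{proof}
A prime $P$ of height at least two has $\dim R/P\le2$, so the theorem applies to every prime of $R$. For localizations, use Proposition~\ref{basic}(1) and (5).
\end{proof}

The theorem also gives a bound on Hilbert--Samuel functions that is uniform in the module.

\begin{corollary}
With $R$, $I$, $c$ and $b$ as in Theorem~\ref{main}, every $R$-module $M$ satisfies
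\[
\operatorname{length}(M/I^\ell M)\le b\,\ell^c\operatorname{length}(M/IM)\qquad\text{for all }\ell\ge1 .
\]
\end{corollary}

\begin{proof}
Tensoring a shortest filtration of $R/I^\ell$ with $M$ gives a filtration of $M/I^\ell M$ by at most $b\ell^c$ quotients of $M/IM$.
\end{proof}

\begin{remark}
If $M$ is finitely generated over a local ring $R$ and $M/IM$ has finite length, the corollary implies $\dim M\le c$. This is Serre's dimension inequality \cite{Se}. For the ideals considered here, the corollary is thus a quantitative form of that inequality, with a constant that does not depend on $M$.
\end{remark}

\begin{remark}\label{limits}
The finiteness of $k$ is essential to our proof of Proposition~\ref{belyi}, where the branch points must be algebraic over $\Q_p$. The bound on $\dim R/P$ is used there too. It is used again in Proposition~\ref{lift}, through the fact that a normal surface is Cohen--Macaulay and has isolated singularities. Excellence is needed only to descend from the completion. We do not know whether Theorem~\ref{cover} holds in ramified rings for primes of dimension three or more.
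\end{remark}

\end{document}
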